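# Subspace Arrangements and the Stable $K$-Primitivity Rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a realization theorem: up to an explicit additive constant, every integer linear optimization problem over arrangements of $K$-subspaces is the stable $K$-primitivity rank $s\pi_K(w)$ of a word $w$ that does not depend on the field $K$. This settles the basic questions about this invariant of Ernst-West, Puder, Seidel and Shomroni. It can be irrational, the infimum defining it need not be attained, it differs from Wilton's stable primitivity rank over every field, and it depends on the characteristic. No algorithm decides whether it equals a given integer.

**Contents.** 1. Introduction. 2. Applications of the Realization Theorem. 3. Proof of the Realization Theorem. Glossary of notation. References.

## 1. Introduction

All free groups below have finite rank, $K$ is a field, and modules over group algebras are right modules. We show that words in free groups can encode arbitrary linear inequalities between dimensions of subspaces (Theorem 1.2). From this we obtain

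- for every prime $p$, words whose stable $K$-primitivity rank detects whether $K$ has characteristic $p$ (Theorem 2.2);
- a word $w$ and an integer $c$ with $s\pi_K(w)=c-\sqrt5$ for every field $K$ (Theorem 2.3);
- that for this word $s\pi_K(w)\ne s\pi(w)$, and $s\pi_{\mathbb F_q}(w)$ is not the decay exponent of any stable irreducible character of $\mathrm{GL}_N(\mathbb F_q)$ (Corollary 2.4);
- and the undecidability of the equation $s\pi_K(w)=c$, over every field (Theorem 2.5).

We first recall where these questions come from.

#### Stable invariants of words

Calegari proved that stable commutator length is rational and computable in free groups [Cal09]. Wilton defined the **stable primitivity rank** $s\pi$ [Wil22a, Definition 10.6] and proved that it is also rational and computable, being the optimum of a linear program [Wil22b, Theorem A].

Puder and Shomroni [PS] placed both in a larger family of stable invariants. For the members of this family they asked whether they are new, which values they take, and whether they behave like stable commutator length. They proved rationality and computability for the stable mod-$m$ primitivity ranks.

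The **stable $K$-primitivity rank** $s\pi_K$ was introduced in their appendix with Ernst-West and Seidel [PS, Definition A.2]. It replaces the graphs in the definition of $s\pi$ by modules over the free group algebra. The evidence so far made it look like the other invariants: it vanishes on proper powers, and it is at least $1$ on non-powers, by [Sho26, Theorem 2.21] together with a forthcoming result of Ernst-West and Puder. We show that the similarity does not extend to rationality or to exact computability.

#### Dependence on the field

Ernst-West, Puder and Seidel conjectured that the $\mathbb F_q$-analog of the primitivity rank $\pi(w)$ equals $\pi(w)$ for every $q$ [EPS24, Conjecture 1.9]. The stable counterpart of this statement is $s\pi_K=s\pi$.

Ta Shma showed that $s\pi(w)$ can be smaller than $\pi(w)-1$ [TS26, Theorem 1.14], which left the comparison between $s\pi_K$ and $s\pi$ open. We show that $s\pi_K=s\pi$ fails for every $K$, and that fields of different characteristics give different invariants.

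#### Word measures

Let $\xi$ be a stable irreducible character of one of the sequences of groups considered in [PS], such as $\mathrm U(N)$, $S_N$ or $\mathrm{GL}_N(\mathbb F_q)$. Its expectation under the $w$-measure has order $(\dim\xi)^{-\beta(w,\xi)}$, where $\beta(w,\xi)\in\mathbb Q\cup\{\infty\}$ [PS, Section 1].

For the non-trivial polynomial characters of $\mathrm U(N)$, the minimum of these exponents exists and is twice the stable commutator length, by a theorem of Magee and Puder [PS, Theorem 1.1]. The invariant $s\pi_{\mathbb F_q}$ was proposed in [PS] for the corresponding role for $\mathrm{GL}_N(\mathbb F_q)$. By Corollary 2.4 it is not always the minimum of the exponents. We do not decide whether it is their infimum.

#### Linear rank inequalities

Inequalities between dimensions of subspaces are known to be complicated. They depend on the characteristic [BKL11, DFZ15], and approximate representability of matroids by subspaces is undecidable [KY22]. Recent work shows that the cones of rank functions are not polyhedral [R1] and that validity of linear rank inequalities is undecidable [R2]; see also [R3].

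We claim no novelty for such phenomena among arrangements. The contribution of this paper is to transfer them exactly to words. We include short proofs of the examples that we use.

### The realization theorem

Let $\mathbf F$ be a free group. Submodules of free $K[\mathbf F]$-modules are free [Coh64, Lew69]. Hence a module has no non-zero free direct summand if and only if every homomorphism from it to a free module is zero. Such a module is called **algebraic**. If $0\to P_1\to P_0\to Q\to0$ is exact, with $P_0,P_1$ free of finite rank, we put $\chi(Q)=\operatorname{rk}P_0-\operatorname{rk}P_1$.

**Definition 1.1** ([PS, Definition A.2], in the form of [Sho26, Definition 2.20]). Let $1\neq w\in\mathbf F$. Let $W_0$ be a $K[\langle w\rangle]$-module of finite dimension $d\ge1$, and let $W=W_0\otimes_{K[\langle w\rangle]}K[\mathbf F]$. A surjection $\phi\colon W\to Q$ is **admissible of degree $d$** if

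- (A1) $\ker\phi$ is algebraic;
- (A2) $\phi$ is injective on $W_0$;
- (A3) $\ker\phi\not\subseteq W_0'\otimes_{K[\langle w\rangle]} K[\mathbf F]$ for every proper submodule $W_0'$ of $W_0$.

Then $s\pi_K(w)$ is the infimum of $-\chi(Q)/d$ over all admissible surjections.

Let $E$ be a finite set with $|E|\ge2$. An **arrangement** $\mathcal V$ is a family $(V_i)_{i\in E}$ of subspaces of a finite dimensional $K$-space. Write $V_I=\sum_{i\in I}V_i$. A **rank form** is an expression
$$\psi(\mathcal V)=\sum_{\emptyset\ne I\subseteq E}c_I\dim V_I,\qquad c_I\in\mathbb Z .$$
Its **value** over $K$ is
$$\mu_K(\psi)=\inf\left\{\frac{\psi(\mathcal V)}{\dim V_E}\;:\;V_E\neq0\right\}.$$

**Theorem 1.2** (The realization theorem). *Given a rank form $\psi$, one can compute a free group $\mathbf F$, a non-power $w\in\mathbf F$ and an integer $c$ such that*
$$s\pi_K(w)=c+\mu_K(\psi)\qquad\text{for every field }K.$$

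The rank of $\mathbf F$ depends on $\psi$, and we make no attempt to keep it small.

### Overview of the paper

Section 2 assumes Theorem 1.2. We restate it for matrices in Section 2.1, and deduce the dependence on the characteristic, the irrationality and the undecidability in Sections 2.2, 2.3 and 2.4.

Section 3 proves Theorem 1.2. We express $\chi(Q)$ through a polymatroid on a graph, in the sense of [Sho26]. On suitable trivalent graphs, the Euler characteristic of this polymatroid is a linear function of a few dimensions, plus error terms of a fixed sign. We then build a graph on which the error terms bound the distance from these dimensions to those of an arrangement.

## 2. Applications of the Realization Theorem

### 2.1. Ranks of non-commutative polynomials

Let $f_1,\dots,f_s\in\mathbb Z\langle X_1,\dots,X_r\rangle$ and $b_1,\dots,b_s\in\mathbb Z$. For $A\in M_n(K)^r$ put
$$\Psi(A)=\sum_j b_j\operatorname{rk}f_j(A),\qquad \nu_K(\Psi)=\inf_{n\ge1,\;A}\frac{\Psi(A)}n .$$

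**Proposition 2.1.** *Given $\Psi$, one can compute a non-power word $w$ and an integer $c$ such that $s\pi_K(w)=c+\nu_K(\Psi)$ for every field $K$.*

*Proof assuming Theorem 1.2.* It suffices to compute a rank form $\psi$ with $\mu_K(\psi)=\nu_K(\Psi)$ for all $K$. We use the von Staudt construction, in von Neumann's form [vN60].

*Models.* Let $U=K^n$. In $U^3$, let $P_1,P_2,P_3$ be the three summands and $P_0$ the diagonal. For $\{i,j,k\}=\{1,2,3\}$ and a matrix $A$, let $G_{ij}(A)$ consist of the vectors with coordinates $y,\ yA,\ 0$ in the places $i,j,k$. Then
$$\begin{aligned}
G_{ij}(1)&=(P_0+P_k)\cap(P_i+P_j),\\
G_{ik}(-AB)&=(G_{ij}(A)+G_{jk}(B))\cap(P_i+P_k),\\
G_{12}(A-B)&=\Big(\big[(G_{12}(A)+P_3)\cap(G_{13}(B)+P_2)\big]+G_{23}(1)\Big)\cap(P_1+P_2).
\end{aligned}$$
From $G_{12}(A)$ and $G_{12}(B)$, the second identity produces $G_{13}(-A)$, $G_{32}(-B)$ and then $G_{12}(-AB)$. Together with the third, it produces differences, sums and products.

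So there is a finite list of subspaces, given by a recipe independent of $K$, $n$ and $A$, with the following properties. It starts with $P_0,\dots,P_3$ and the spaces $G_k=G_{12}(A_k)$. Each later member is the sum or the intersection of two earlier ones. It includes the spaces $H_j=G_{12}(f_j(A))+P_1$, of dimension $n+\operatorname{rk}f_j(A)$.

Let $E$ index this list, and call the resulting arrangements **models**. We use the same names for the members of an arbitrary arrangement indexed by $E$. On a model, $\dim V_E=3n$, and the rank form
$$\psi_0=3\sum_jb_j(\dim H_j-\dim P_1)$$
equals $3\Psi(A)$.

*The penalty.* Put $\delta(Y,Z)=\dim(Y+Z)-\dim(Y\cap Z)$. This is a metric on subspaces. Dimension, sum and intersection are $1$-Lipschitz for it in each argument. Let $\Delta$ be the sum of the following expressions:

1. for every triple $J\subset\{0,1,2,3\}$, the two numbers $\sum_{i\in J}\dim P_i-\dim\sum_{i\in J}P_i$ and $\dim V_E-\dim\sum_{i\in J}P_i$;
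2. for every $k$, the number $\delta(G_k+P_2,P_1+P_2)+\dim(G_k\cap P_2)$;
3. for every step $X=Y+Z$ of the recipe, the number $\delta(X,Y+Z)$;
4. for every step $X=Y\cap Z$, the number
$$\dim(Y\cap Z)-\dim X+2\dim\frac{X+Y}{Y}+2\dim\frac{X+Z}{Z},$$
which is at least $\delta(X,Y\cap Z)$.

Each of these is a rank form, is non-negative, and vanishes on models.

*Repairing an arrangement.* We claim that every arrangement is, member by member, within distance $O(\Delta)$ of a model inside $V_E$, possibly with $n=0$. All implied constants are computable and independent of $K$.

Choose $P_i'\subseteq P_i$ with $V':=P_1+P_2+P_3=P_1'\oplus P_2'\oplus P_3'$. By item 1, the space $P_0\cap V'$ has codimension at most $\Delta$ in $P_0$, and its projection to each $P_i'$ has a kernel of dimension at most $\Delta$. So some $U\subseteq P_0\cap V'$ of codimension at most $4\Delta$ in $P_0$ projects injectively to all three. Let $P_i''$ be its images. Then $P_1''\oplus P_2''\oplus P_3''\cong U^3$, with $U$ as the diagonal.

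Item 1 also gives $|\dim P_i-\dim P_0|\le2\Delta$. Hence $\delta(P_i,P_i'')\le 6\Delta$ and $\dim V_E=3\dim U+O(\Delta)$.

By item 2, the space $G_k'=G_k\cap(P_1''+P_2'')$ has codimension $O(\Delta)$ in $G_k$. It meets $P_2''$ in dimension at most $\Delta$, and $G_k'+P_2''$ has codimension $O(\Delta)$ in $P_1''+P_2''$. So $G_k$ is within $O(\Delta)$ of a complement of $P_2''$ in $P_1''+P_2''$, and such a complement has the form $G_{12}(A_k)$. Items 3 and 4 now give the claim, by induction along the list.

As $|\nu_K(\Psi)|\le\sum|b_j|$, the claim yields a computable integer $C$ with
$$\psi_0\ \ge\ 3\Psi(A)-O(\Delta)\ \ge\ \nu_K(\Psi)\dim V_E-C\Delta .$$
Thus $\psi=\psi_0+C\Delta$ satisfies $\mu_K(\psi)\ge\nu_K(\Psi)$. The models give the reverse inequality. ∎

### 2.2. Dependence on the characteristic

**Theorem 2.2.** *For every prime $p$ there are words $w_+,w_-$ and integers $c_+,c_-$ such that*
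$$s\pi_K(w_\pm)=\begin{cases}c_\pm&\text{if }\operatorname{char}K=p,\\ c_\pm\pm1&\text{otherwise.}\end{cases}$$
*In particular, if $K$ and $K'$ have different characteristics, then neither of $s\pi_K$, $s\pi_{K'}$ bounds the other on all words.*

*Proof.* Apply Proposition 2.1 to $\Psi=\pm\operatorname{rk}(p)$, where $p$ is the constant polynomial. ∎

### 2.3. An irrational value

**Theorem 2.3.** *There are a word $w$ and an integer $c$ such that $s\pi_K(w)=c-\sqrt5$ for every field $K$.*

*Proof.* Take variables $Z,Y_k,T_k$ for $k=1,2,3$. Abbreviate $B_k=Y_kZ$ and $\rho=B_1B_3+B_2B_2+B_3B_1$, and let
$$\Psi=\operatorname{rk}Z+\operatorname{rk}\rho-\operatorname{rk}(B_1T_1+B_2T_2+B_3T_3).$$
Let $\theta=(3-\sqrt5)/2$, a root of $\theta^2-3\theta+1$. We show that $\nu_K(\Psi)=\theta-1$. Proposition 2.1 for $2\Psi$ then gives the theorem.

The lower bound is a count of Golod–Shafarevich type. Let the matrices act on column vectors in $V=K^n$, and put
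$$\eta=\operatorname{rk}\rho+n-\operatorname{rk}\textstyle\sum_kB_kT_k\ \ge 0.$$
Define $S_0=0$ and $S_{j+1}=\{y: B_ky\in S_j\text{ for }k=1,2,3\}$, and let $a_j=\dim V/S_j$. Then $a_0=n$ and $a_1\le\operatorname{rk}Z$. For $j\ge1$ consider
$$V/S_{j+1}\xrightarrow{\ \alpha\ }(V/S_j)^3\xrightarrow{\ \beta\ }V/S_{j-1},\qquad \alpha(y)=(B_3y,B_2y,B_1y),\quad \beta(y_1,y_2,y_3)=\sum_kB_ky_k .$$
The map $\alpha$ is injective. The cokernel of $\beta$ has dimension at most $n-\operatorname{rk}\sum_k B_kT_k$, and $\operatorname{rk}\beta\alpha\le\operatorname{rk}\rho$. By Sylvester's rank inequality,
$$3a_j-a_{j-1}-a_{j+1}+\eta\ge0 .$$
Multiply by $\theta^j$ and sum over $j\ge1$. The coefficient of $a_j$ vanishes for $j\ge2$, so
$$a_1-\theta n+\frac{\theta}{1-\theta}\,\eta\ge0 .$$
Since $\theta<1/2$, we get $\operatorname{rk}Z+\eta\ge\theta n$. That is, $\Psi\ge(\theta-1)n$.

For the upper bound, let $\mathcal A=K\langle x_1,x_2,x_3\rangle/(x_1x_3+x_2x_2+x_3x_1)$. The leading monomial $x_3x_1$ does not overlap itself. So the words avoiding it form a basis of $\mathcal A$, by the diamond lemma [Ber78]. The numbers $m_j$ of such words of length $j$ satisfy $m_0=1$, $m_1=3$ and $m_{j+1}=3m_j-m_{j-1}$. Hence $m_j\theta^j$ tends to a positive limit.

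Let $V=\mathcal A/\mathcal A_{>N}$, of dimension $n=m_0+\dots+m_N$. Let $Y_k$ be left multiplication by $x_k$, and let $Z$ be the projection that kills the part of degree $N$. Then $B_k=Y_k$, $\rho=0$ and $\operatorname{rk}Z=n-m_N$. The images of the $B_k$ span a hyperplane, so we can choose the $T_k$ with $\operatorname{rk}\sum_k B_kT_k=n-1$. Therefore $\Psi/n=(1-m_N)/n$, which tends to $\theta-1$. ∎

**Corollary 2.4.** *Let $w$ be the word of Theorem 2.3.*

*(a) For every field $K$, the infimum in Definition 1.1 is not attained, and $s\pi_K(w)\ne s\pi(w)$.*

*(b) For every prime power $q$, no stable irreducible character $\xi$ of $\mathrm{GL}_N(\mathbb F_q)$ satisfies $\beta(w,\xi)=s\pi_{\mathbb F_q}(w)$.*

*Proof.* The ratios $-\chi(Q)/d$ are rational. The number $s\pi(w)$ and the exponents $\beta(w,\xi)$ lie in $\mathbb Q\cup\{\infty\}$, by [Wil22b, Theorem A] and [PS, Section 1]. ∎

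### 2.4. Undecidability

The next theorem also follows from Theorem 1.2 and [R2]. Our direct proof uses, as Kühne and Yashfe did [KY22], Kharlampovich's theorem that some finitely presented solvable group $G$ has an unsolvable word problem [Kha81].

**Theorem 2.5.** *Fix a field $K$. No algorithm decides, given a word $w$ and an integer $c$, whether $s\pi_K(w)=c$.*

*Proof.* Present $G$ as a monoid by finitely many relations $r_j=1$. For a positive word $g$ in the generators, and four new variables $Y_1,Y_2,Z_1,Z_2$, let
$$\Psi_g=\sum_j\operatorname{rk}(r_j-1)+\operatorname{rk}\big(1-Y_1(g-1)Z_1-Y_2(g-1)Z_2\big).$$
By Proposition 2.1, it suffices to show that $\nu_K(\Psi_g)=0$ if and only if $g\ne1$ in $G$.

Suppose that $g=1$. Then $g$ is reduced to the empty word by some number $N$ of insertions and deletions of relators. So $\operatorname{rk}(g-1)\le N\sum_j\operatorname{rk}(r_j-1)$ for all $n\times n$ matrices. This gives $n\le(2N+1)\Psi_g$, and $\nu_K(\Psi_g)>0$.

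Suppose that $g\ne1$. Since $G$ is amenable, it has a Følner sequence. On a Følner set of size $n$, extend the partial action of each generator to a permutation. Each $r_j$ fixes all but $o(n)$ points, and $g$ moves all but $o(n)$ points. For the permutation matrices, $\operatorname{rk}(r_j-1)=o(n)$ and $\operatorname{rk}(g-1)\ge n/2-o(n)$. So we can choose $Y_i,Z_i$ such that $\sum_iY_i(g-1)Z_i$ is a diagonal idempotent of rank $n-o(n)$. Then $\Psi_g=o(n)$. ∎

## 3. Proof of the Realization Theorem

We work with several closed walks at once, and join them into one word in Proposition 3.9. Lemma 3.10 extracts an arrangement from a module. The last subsection assembles the graph.

### Configurations

Let $\Omega$ be a finite connected graph. The group $\mathbf F=\pi_1(\Omega)$ acts freely, on the right, on the universal cover $T$. A **cell** is a vertex or an edge. Orient the edges invariantly, and let $T_e^-$ and $T_e^+$ be the components of $T\setminus e$ that contain the source and the target of $e$.

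**Definition 3.1.** A **pattern** on $\Omega$ is a finite family of cyclically non-backtracking closed walks $u_x$, called **loops** and indexed by **labels** $x$. A **line** is a bi-infinite lift of a loop to $T$. The lines with label $x$ are indexed by $\langle u_x\rangle\backslash\mathbf F$.

We write $\mathcal L_z$ for the finite set of lines through a cell $z$ of $T$. These correspond to the passages of the loops through the image of $z$ in $\Omega$, which we call **strands**.

**Definition 3.2.** A **configuration** on a pattern is a $K[\mathbf F]$-module $Q$ with a finite dimensional subspace $Q_\ell$ for each line $\ell$, such that $Q_{\ell g}=Q_\ell\, g$ and $\sum_\ell Q_\ell=Q$. We write $d_x=\dim Q_\ell$ for a line $\ell$ with label $x$.

For a finite set $J$ of lines, put $Q_J=\sum_{\ell\in J}Q_\ell$ and $h(J)=\dim Q_J$. For a cell $z$, put $Q_z=Q_{\mathcal L_z}$. Define
$$\chi(h)=\sum_v\dim Q_v-\sum_e\dim Q_e,$$
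where the sums run over one lift of each vertex and each edge of $\Omega$.

The configuration is **algebraic** if its relation module $R=\ker\big(\bigoplus_\ell Q_\ell\to Q\big)$ is algebraic. It is **tight** if $Q_\ell\subseteq Q_{\mathcal L_e\setminus\{\ell\}}$ for every edge $e$ and every $\ell\in\mathcal L_e$.

The function $h$ is a $\Gamma$-polymatroid in the sense of Shomroni [Sho26], where $\Gamma$ is the disjoint union of the loops. The quantity $\chi(h)$ and the use of tightness are taken from that paper.

Let $Q_\ell'\subseteq Q_\ell$ be the projection of $R$ to the summand $Q_\ell$. For a pattern with a single loop $w$, admissible surjections of degree $d$ are the same as algebraic configurations in which $Q'_\ell=Q_\ell$ has dimension $d\ge1$.

**Lemma 3.3.** *Attach a vector space $X_z$ to each cell of a tree, and an injection $X_e\to X_v$ to each incidence. Let $\partial\colon\bigoplus_eX_e\to\bigoplus_vX_v$ be the boundary map, target minus source.*

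*(a) The map $\partial$ is injective, and each $X_v$ embeds in its cokernel.*

*(b) Suppose that the injections are inclusions between subspaces of $X=\sum_vX_v$. Suppose also that for each $e$, the sums of the $X_v$ over the two sides of $e$ intersect in $X_e$. Then the cokernel of $\partial$ is $X$.*

*Proof.* (a) The support of a non-zero chain is a finite forest. It has at least two leaves, and the boundary of the chain is non-zero at each leaf.

(b) If $\sum_vy_v=0$, let $y_e$ be the sum of the $y_v$ on the target side of $e$. Then $y_e\in X_e$, almost all $y_e$ vanish, and $\partial(y_e)=(y_v)$. ∎

For a single word, part (a) of the next proposition is close to [EPS24, Section 3] and [Sho26, Lemma 2.24]. Part (b) extends an unpublished theorem of Ernst-West and Puder, stated in [Sho26, Theorem 2.23]. We prove both parts in full.

**Proposition 3.4.** *Let $Q$ be an algebraic configuration, and let $e$ be an edge of $T$.*

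*(a) We have $\big(\sum_{v\in T_e^-}Q_v\big)\cap\big(\sum_{v\in T_e^+}Q_v\big)=Q_e$. Consequently $Q$ is finitely presented and $\chi(Q)=\chi(h)$.*

*(b) For every $\ell\in\mathcal L_e$, we have $Q'_\ell=Q_\ell\cap Q_{\mathcal L_e\setminus\{\ell\}}$.*

*Proof.* For $r=(r_\ell)\in R$, let $\sigma_e(r)\in Q$ be the sum of the $r_\ell$ over the lines contained in $T_e^+$. Choose a finite subtree $T_r$ that meets every line in the support of $r$. Then
$$\sigma_e(r)=0\ \text{ if }T_r\subseteq T_e^-,\qquad \sigma_e(r)=-\sum_{\ell\in\mathcal L_e}r_\ell\ \text{ if }T_r\subseteq T_e^+ .\tag{3.1}$$

(a) By (3.1), the map $r\mapsto(\sigma_e(r)+Q_e)_e$ takes values in the direct sum $\bigoplus_eQ/Q_e$. This module is free, because $\mathbf F$ permutes its summands freely. So the map is zero, and $\sigma_e(r)\in Q_e$ for all $r$ and $e$.

Let $q$ lie in the intersection. Write $q$ once using lines that meet $T_e^+$, and once using lines that meet $T_e^-$. The difference of the two expressions is an element $r\in R$ with $q-\sigma_e(r)\in Q_e$. Hence $q\in Q_e$.

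By Lemma 3.3, the sequence $0\to\bigoplus_eQ_e\to\bigoplus_vQ_v\to Q\to0$ is exact. Its first two terms are free of finite rank, so $\chi(Q)=\chi(h)$.

(b) The inclusion $\supseteq$ is clear. For the other, let $f$ be a functional on $Q_e$ that vanishes on $Q_{\mathcal L_e\setminus\{\ell\}}$. We must show that $f(r_\ell)=0$ for all $r\in R$.

Put $\tau(r)=f(\sigma_e(r))$. Let $u$ be the generator of the stabilizer of $\ell$ that translates in the direction of $e$. By (3.1), for every $r\in R$,
$$\tau(ru^k)=0\ \text{ for }k\ll0,\qquad \tau(ru^k)=-f(r_\ell u^k)\ \text{ for }k\gg0 .\tag{3.2}$$
Also by (3.1), for fixed $r$ and all but finitely many $g\in\mathbf F$, the number $\tau(rg)$ is $0$ or $-f((rg)_\ell)$. So the function $g\mapsto\tau(rg)$ is supported on finitely many cosets $g\langle u\rangle$.

Let $p$ be the characteristic polynomial of $u$ on $Q_\ell$. Applying (3.2) in each of these cosets shows that $g\mapsto\tau(r\,g\,p(u))$ has finite support. Therefore
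$$r\mapsto\sum_{g\in\mathbf F}\tau\big(r\,g\,p(u)\big)\,g^{-1}$$
is a homomorphism $R\to K[\mathbf F]$, and it must be zero.

Hence the sequence $\tau(ru^k)$ satisfies the linear recurrence given by $p$. It vanishes for $k\ll0$, so it vanishes identically. By (3.2), $f(r_\ell u^k)=0$ for $k\gg0$. This last sequence satisfies the same recurrence, and $p(0)\ne0$. So $f(r_\ell)=0$. ∎

**Corollary 3.5.** *If $Q$ is an algebraic configuration, then the spaces $Q_\ell'$ form a tight configuration in the submodule that they span. Its rank function $h'$ satisfies $\chi(h')=\chi(h)$.*

*Proof.* Every relation among the $Q_\ell$ has all its coordinates in the spaces $Q'_\ell$. Together with Proposition 3.4(b), this gives tightness. It also gives
$$h(J)-h'(J)=\sum_{\ell\in J}\dim Q_\ell/Q'_\ell .$$
These differences cancel in $\chi$, since each loop passes through as many vertices as edges. ∎

### Forked patterns

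At a trivalent vertex, the strands fall into three classes, according to the pair of half-edges that they use.

**Definition 3.6.** A pattern on a trivalent graph is **forked** if at each vertex $v$ the three classes are non-empty and are named $A,B,C$, where $C$ consists of a single strand. We write $x(v)$ for the label of this strand. The three edges at $v$ carry $A\cup B$, $A\cup C$ and $B\cup C$.

For a configuration, an edge $e$ and a set $J\subseteq\mathcal L_e$, let
$$\lambda_e(J)=h(J)+h(\mathcal L_e\setminus J)-h(\mathcal L_e)=\dim\big(Q_J\cap Q_{\mathcal L_e\setminus J}\big).$$
This is the usual connectivity function of a polymatroid. It is submodular and invariant under complements.

In a tight configuration on a forked pattern, $Q_C\subseteq Q_A\cap Q_B$ at every vertex. We define the **excess** of $v$ as
$$\varepsilon(v)=\dim(Q_A\cap Q_B)-d_{x(v)}\ \ge 0 .$$

**Lemma 3.7.** *Consider a tight configuration on a forked pattern.*

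*(a) We have $-2\chi(h)=\sum_{v\in\Omega}\big(d_{x(v)}+\varepsilon(v)\big)$.*

*(b) Let $e$ and $e'$ be the edges at $v$ that carry $A\cup B$ and $A\cup C$. Then $\lambda_e(B)=d_{x(v)}+\varepsilon(v)$, and*
$$0\le\lambda_e(J)-\lambda_{e'}(J)\le\varepsilon(v)\qquad\text{for all }J\subseteq A .$$
*The same holds with $A$ and $B$ interchanged.*

*Proof.* (a) The three edge spaces at $v$ are $Q_A+Q_B$, $Q_A$ and $Q_B$, and $Q_v=Q_A+Q_B$. So the three edge dimensions minus $2\dim Q_v$ add up to $\dim(Q_A\cap Q_B)$. Now sum over $v$.

(b) The first claim is the definition of $\varepsilon(v)$. Put $A'=A\setminus J$. By the modular law,
$$\lambda_e(J)-\lambda_{e'}(J)=h(A'\cup B)+h(A)-h(A\cup B)-h(A'\cup C)=\dim\frac{Q_{A'}+(Q_A\cap Q_B)}{Q_{A'}+Q_C},$$
which lies between $0$ and $\varepsilon(v)$. ∎

**Definition 3.8.** Let $(V_x)$ be subspaces of a finite dimensional space, one for each label. Give each strand the space of its label, and each set of strands the sum of these spaces. The family **fits** a forked pattern if

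- (F1) on each edge, the space of each strand lies in the sum of the spaces of the other strands;
- (F2) at each vertex, the classes $B$ and $C$ have the same space.

### From a pattern to a word

Take a forked pattern on a connected graph $\Omega_0$, with loops $a,u_1,\dots,u_n$, where $n\ge1$. We use the names of these loops as their labels. Choose base points $o,o_1,\dots,o_n$ on the loops, at distinct interior points of edges, and subdivide there. This affects neither tightness nor $\chi$.

Let $\Omega$ be obtained by adding an edge $t_i$ from $o$ to $o_i$ for each $i$, and define
$$w=a\cdot t_1u_1^2t_1^{-1}\cdots t_nu_n^2t_n^{-1}\ \in\ \mathbf F=\pi_1(\Omega,o).\tag{3.3}$$
This walk is cyclically non-backtracking. It is not a proper power, since it crosses $t_1$ exactly once in the positive direction.

The shape of (3.3) follows Ta Shma's example $(abab^{-1})^2cac^{-1}$ [TS26]. Squaring a loop allows it to carry a smaller dimension than the degree.

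**Proposition 3.9.** *(a) For every admissible surjection $W\to Q$ of degree $d$ for $w$, the pattern on $\Omega_0$ has a tight configuration with $d_a=d$ whose rank function $h$ satisfies $-\chi(Q)=nd-\chi(h)$.*

*(b) Let $(V_x)$ be subspaces of $V$ that fit the pattern, with $V_a=V$ of dimension $d\ge1$. Then $w$ has an admissible surjection $W\to Q$ of degree $d$ with*
$$-\chi(Q)=nd+\tfrac12\sum_{v}\dim V_{x(v)},$$
*where $v$ runs over the trivalent vertices of $\Omega_0$.*

*Proof.* Call the lifts of the $t_i$ to $T$ the $t$-edges. Deleting them leaves copies of the universal cover of $\Omega_0$. Each copy has its own lines, which we call pattern lines.

A $w$-line that meets a copy does so in one of three ways: along one period of an $a$-line, in a single base point of an $a$-line, or along two periods of a $u_i$-line. We say that it **visits** this pattern line. Each $t$-edge lies on exactly two $w$-lines. At each of its ends, both of them visit the same pattern line.

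**(a)** View $Q$ as an algebraic configuration on the single loop $w$. It is tight, by (A3) and Proposition 3.4(b). So two $w$-lines that share a $t$-edge have the same subspace. For a pattern line $m$, let $Q_m$ be the sum of the $Q_\ell$ over the $w$-lines $\ell$ that visit $m$.

If $m$ is an $a$-line, all these $w$-lines are linked to each other through shared $t$-edges. So they all have the subspace $Q_m$, of dimension $d$.

If $m$ is a $u_i$-line, number them by the base point at which they join $m$. The $k$-th and the $(k+2)$-nd share a $t$-edge. So the subspace depends only on the parity of $k$, and both parities are present at every cell of $m$.

Fix one copy $T_0$, with stabilizer $\mathbf F_0$. The spaces $Q_m$ for $m\subseteq T_0$ form a configuration $Q_0$ on the pattern, whose cell spaces are the original spaces $Q_z$. Let $h_0$ be its rank function. By Proposition 3.4(a),
$$-\chi(Q)=nd-\chi(h_0).$$
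Through an edge $e$ of an $a$-line $m$ there is only one $w$-line that visits $m$. So $Q_m$ lies in the sum of the spaces of the other pattern lines through $e$.

We claim that $Q_0$ is algebraic. Let $R_0$ be its relation module, and let a superscript $\mathbf F$ denote induction from $\mathbf F_0$. Put $Y=\bigoplus Q_e$, over all $t$-edges, and $M=\bigoplus Q_m$, over the pattern lines in all copies. Collapse each copy to a vertex. Proposition 3.4(a) and Lemma 3.3 give an exact sequence
$$0\to Y\xrightarrow{\ \partial\ }Q_0^{\mathbf F}\to Q\to0 .$$
At each end of a $t$-edge $e$, we have $Q_e\subseteq Q_m$ for the pattern line $m$ visited there. This lifts $\partial$ to a map $Y\to M$, and we let $P$ be the cokernel of the lift. The kernel of $M\to Q_0^{\mathbf F}$ is $R_0^{\mathbf F}$, and $\partial$ is injective. Hence $\ker(P\to Q)\cong R_0^{\mathbf F}$.

Define $W\to P$ by sending $q\in Q_\ell$ to the class of $q\in Q_m$, where $m$ is any pattern line visited by $\ell$. The choice of $m$ does not matter, because consecutive choices are joined by a $t$-edge of $\ell$. This homomorphism is surjective and lifts $W\to Q$. So $R_0^{\mathbf F}$ is a quotient of the algebraic module $\ker(W\to Q)$. A non-zero homomorphism $R_0\to K[\mathbf F_0]$ would induce a non-zero homomorphism $R_0^{\mathbf F}\to K[\mathbf F]$, so the claim follows.

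Now apply Corollary 3.5 to $Q_0$. By Proposition 3.4(b), this leaves the spaces of the $a$-lines unchanged, and it gives the required tight configuration.

**(b)** Let $W=\bigoplus_\ell V$, over all $w$-lines, with $\mathbf F$ permuting the summands. For a cell $z$, let $W_z$ be the sum over the $w$-lines through $z$. We define subspaces $R_z\subseteq W_z$.

For a $t$-edge, let $R_z=\{(y,-y):y\in V\}$. For any other cell, let
$$N_z=\Big\{(y_m)\ :\ y_m\in V_{x(m)},\ \sum_my_m=0\Big\},$$
where $m$ runs over the pattern lines through $z$, and $x(m)$ is the label of $m$. Adding up the coordinates of the $w$-lines that visit each $m$ defines a surjection $W_z\to\bigoplus_mV$. Let $D_z$ be its kernel, and let $R_z$ be the preimage of $N_z$.

Put $R=\sum_zR_z$ and $Q=W/R$. For each incidence we have $R_v\cap W_e=R_e$. The module $W$ is the cokernel of $\bigoplus W_e\to\bigoplus W_v$, so $Q$ is the cokernel of
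$$\bigoplus_eW_e/R_e\longrightarrow\bigoplus_vW_v/R_v .$$
By Lemma 3.3(a), this map is injective and each $W_v/R_v$ embeds in $Q$. No non-zero element of $R_v$ is supported on one line, so (A2) holds. The relations on a $t$-edge give (A3).

A $t$-edge has $\dim W_z/R_z=d$. Any other cell has
$$\dim W_z/R_z=\dim\sum_mV_{x(m)}+\sum_m\big(d-\dim V_{x(m)}\big).$$
The last sum cancels in $\chi(Q)$, as in Corollary 3.5. At a trivalent vertex of $\Omega_0$, conditions (F1) and (F2) give $V_B=V_C\subseteq V_A$. So the computation of Lemma 3.7(a), with no excess, gives the stated value of $\chi(Q)$.

It remains to prove (A1). We first check a linear analog of Whitehead's cut vertex condition [Whi36]:
$$R_v=\sum_{e'\ni v,\ e'\ne e}R_{e'}\qquad\text{for every vertex }v\text{ of }T\text{ and every edge }e\text{ at }v.\tag{3.4}$$
We show that the right side maps onto $N_v$ and contains $D_v$.

At a trivalent vertex of $\Omega_0$, the $C$-coordinate of an element of $N_v$ can be cleared by a relation on $A\cup C$, and also by one on $B\cup C$. Its $B$-coordinates can be cleared by a relation on $B\cup C$. So any two of the three spaces $N_{e'}$ span $N_v$. At a subdivision vertex, $N_v=N_{e_-}=N_{e_+}$ for the two edges $e_\pm$ that are not $t$-edges, and at least one of them differs from $e$.

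For $D_v$, fix a pattern line $m$ through $v$. Form a graph whose nodes are the $w$-lines through $v$ that visit $m$, and join two nodes once for each edge at $v$ that they share. A shared edge $e'$ supplies all the vectors $(y,-y)$ on these two lines, inside $R_{e'}$. So it suffices that the graph stays connected when the link given by $e$ is removed. There are three cases.

- If $v$ is not a base point of $m$, the graph is one node, or two nodes joined twice.
- If $v$ is a base point of a $u_i$-line $m$, the graph is a triangle.
- If $v$ is a base point of an $a$-line $m$, the graph is a path whose links are the $n$ $t$-edges at $v$. Its end nodes pass through $e_-$ and $e_+$.

Only the third case, with $e$ a $t$-edge, needs an argument. Given $y\in V$, condition (F1) provides an element of $N_v$ with $m$-coordinate $y$. Lift it to $R_{e_-}$ and to $R_{e_+}$, in the same way on the lines that do not visit $m$. The difference is $(y,-y)$ on the two end nodes, which closes the path into a cycle. This proves (3.4).

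Finally, let $\varphi\colon R\to K[\mathbf F]$ be a homomorphism, and let $\varphi_1(r)$ be the coefficient of $1$ in $\varphi(r)$. There are finitely many orbits of edges, and each $R_e$ is finite dimensional. So $\varphi_1$ is non-zero on $R_e$ for only finitely many $e$. If there were such an edge, some vertex would be incident to exactly one of them, contradicting (3.4). So $\varphi_1$ vanishes on every $R_e$, and by (3.4) on $R$. Hence $\varphi=0$. ∎

### The test tree

Fix the index set $E$ of Theorem 1.2. Our labels are the non-empty subsets $I\subseteq E$, together with a symbol $I^*$ for each non-empty $I\ne E$. An arrangement gives a **standard family**: the label $I$ gets the space $V_I$, and the label $I^*$ gets any complement of $V_I$ in $V_E$.

Let
$$\mathcal P=\{(i,I,j)\ :\ i\in I\subseteq E,\ j\in\{1,2\}\}.$$
Two distinct elements of $\mathcal P$ are **twins** if they have the same first coordinate. As $|E|\geq 2$, each element has at least two twins.

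We define a set $S$ of strands. It has a strand $(p,p')$ for each ordered pair of twins, labeled $\{i\}$, where $i$ is their first coordinate. It has two further strands, labeled $E$. For $J\subseteq\mathcal P$, let $[J]\subseteq S$ be the set of strands $(p,p')$ with $p\in J$. Put $J_{I,j}=\{(i,I,j):i\in I\}$, and consider two families of subsets of $S$:

- $\mathcal F_1$ consists of the sets $[\{p\}]$ and the sets $[J_{I,j}]$;
- $\mathcal F_2$ consists of the pairs $\{(p,p'),(p',p)\}$.

Within each family, any two sets are nested or disjoint.

Start with one edge $e_0$ that carries $S$ and has two open ends. Suppose that an open end carries $A\sqcup B$. To **fork off** $B$, attach a trivalent vertex there, with a new strand $C$ labeled by the union of the labels in $B$. The two new open ends carry $A\cup C$ and $B\cup C$.

On one side of $e_0$, fork off all members of $\mathcal F_1$, in order of decreasing size. On the other side, do the same with $\mathcal F_2$. When its turn comes, each set lies on a single open end, and it has stayed inside one class at every vertex on its way from $e_0$. We call the result the **test tree**.

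Every standard family satisfies (F1) and (F2) on the test tree. Condition (F2) holds by the choice of the label of $C$. Condition (F1) holds on $e_0$ because of the two strands labeled $E$.

At each fork, $A$ contains a strand whose label includes all the labels in $B$. This is one of those two strands, or the strand created when a larger set containing $B$ was forked off. So the common space of $B$ and $C$ lies in the space of $A$, and (F1) passes to both new ends.

**Lemma 3.10.** *Suppose that a forked pattern with these labels contains a copy of the test tree. Take a tight configuration on the pattern, and let $\varepsilon$ be the total excess of the vertices of this copy. Then there is an arrangement over $K$ with*
$$|\dim V_I-d_I|\le10|E|\,\varepsilon\qquad\text{for all }\emptyset\ne I\subseteq E .$$

*Proof.* Lift the copy to $T$, identify $S$ with $\mathcal L_{e_0}$, and write $\lambda=\lambda_{e_0}$ and $d_i=d_{\{i\}}$. By tightness, $\lambda(\{s\})=d_i$ for a strand $s$ labeled $\{i\}$.

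Let $B\in\mathcal F_1\cup\mathcal F_2$, and let $I$ be the union of its labels. Applying Lemma 3.7(b) along the path from $e_0$ to the fork of $B$ gives
$$d_I\le\lambda(B)\le d_I+\varepsilon .\tag{3.5}$$

*Twins are interchangeable.* For $J\subseteq\mathcal P$ put $\Lambda(J)=\lambda([J])$. Let $p,p'$ be twins with first coordinate $i$. The pair $\{(p,p'),(p',p)\}$ meets each of $[\{p\}]$ and $[\{p'\}]$ in one strand. Two applications of submodularity, together with (3.5), give
$$\Lambda(\{p,p'\})\le d_i+3\varepsilon .$$
Suppose now that $p\in J$ and $p'\notin J$. Apply submodularity to $[\{p,p'\}]$ and $[J]$, and then to $[\{p,p'\}]$ and $S\setminus[J]$. Since $\Lambda(\{p\}),\Lambda(\{p'\})\ge d_i$, we get
$$\Lambda(J\cup\{p'\})\le\Lambda(J)+3\varepsilon,\qquad\Lambda(J\setminus\{p\})\le\Lambda(J)+3\varepsilon .\tag{3.6}$$
If $J$ contains no twin of $p$, we can add $p'$ and then remove $p$, using another twin of $p$ for the second step. By symmetry, replacing $p$ by $p'$ changes $\Lambda(J)$ by at most $6\varepsilon$.

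Define $\gamma(I)=\Lambda(\{(i,E,1):i\in I\})$. At most $|E|$ replacements lead from this set to $J_{I,1}$. So (3.5) and (3.6) give
$$|\gamma(I)-d_I|\le7|E|\,\varepsilon,\qquad\gamma(E\setminus\{i\})\le\gamma(E)+3\varepsilon .\tag{3.7}$$

*The function $\gamma$ is close to a rank function.* Let $N=\ker\big(\bigoplus_{s\in S}Q_s\to Q\big)$. For $X\subseteq S$, the projection of $N$ to the coordinates in $X$ has dimension
$$h^*(X)=\sum_{s\in X}\dim Q_s+h(S\setminus X)-h(S).$$
Put $X_i=[\{(i,E,1)\}]$. Let $N_i\subseteq N^*$ be the space of functionals that factor through the projection to $X_i$, and let
$$U_i=Q_{X_i}\oplus N_i\ \subseteq\ Q\oplus N^* .$$
For $X=\bigcup_{i\in I}X_i$ we have
$$\dim U_I=h(X)+h^*(X)=\gamma(I)+\sum_{s\in X}\dim Q_s .$$
So the space of linear relations among $(U_i)_{i\in I}$ has dimension $\sum_{i\in I}\gamma(\{i\})-\gamma(I)$.

All these relations have their $i$-th coordinate in $U_i^\circ=U_i\cap U_{E\setminus\{i\}}$. By (3.7),
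$$\dim U_i^\circ=\gamma(\{i\})+\gamma(E\setminus\{i\})-\gamma(E)\le\gamma(\{i\})+3\varepsilon .$$
Enlarge each $U_i^\circ$ to a space $V_i$ of dimension $\gamma(\{i\})+3\varepsilon$, by adding new independent vectors. The relations do not change, so $\dim V_I=\gamma(I)+3|I|\varepsilon$. The lemma now follows from (3.7). ∎

### Assembling the word: proof of Theorem 1.2

Let $\|c\|=\sum_I|c_I|$ and $k=20|E|\,\|c\|+1$.

*The graph.* Take $2k$ copies of the test tree, and glue them in pairs along corresponding open ends. The strands close up into labeled closed walks. For each non-empty $I\ne E$, add a separate circle that carries three closed walks, labeled $E$, $I$ and $I^*$.

We next arrange to have one loop per label. To **tap** a strand with label $x$ at an interior point of an edge, insert a vertex there, cut the strand, and lead both of its ends out along a new half-edge. These two ends are the classes $B$ and $C$ of the new vertex, and the other strands form $A$.

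A **bridge** joins the new half-edges of two taps with the same label. Its two strands can be matched in two ways. If the taps lie on different closed walks, either matching merges them. If they lie on the same walk, one of the matchings leaves a single closed walk, and we use that one. Bridges preserve (F1) and (F2).

Every closed walk passes through a glued edge or a circle, and we place taps only there. Add bridges until there is exactly one loop with each label. Every component carried a walk labeled $E$, so we obtain a forked pattern on a connected trivalent graph. It still contains the $2k$ test trees, and every standard family fits it.

For each label $x$, the number of vertices with $x(v)=x$ is even, say $2n_x$. A further bridge with label $x$ raises $n_x$ by one and leaves the other counts unchanged. Add such bridges until
$$n_I-n_{I^*}=c_I\qquad\text{for all }\emptyset\ne I\subsetneq E .$$

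Let $\Omega_0$ be the resulting graph. Let $a$ be the loop labeled $E$, let $u_1,\dots,u_n$ be the other loops, and let $w$ be the word (3.3). Put
$$c_0=n_E-c_E+\sum_{\emptyset\ne I\subsetneq E}n_{I^*},\qquad c=n+c_0 .$$
All of this is computable from $\psi$ and does not involve $K$. For any numbers $d_x$ with $d_E=d$,
$$\sum_xn_xd_x=c_0d+\sum_{\emptyset\neq I\subseteq E}c_Id_I+\sum_{\emptyset\ne I\subsetneq E}n_{I^*}\,(d_I+d_{I^*}-d).\tag{3.8}$$

*The upper bound.* Let $\mathcal V$ be an arrangement with $d=\dim V_E\ge1$. For its standard family, the last sum in (3.8) vanishes. So Proposition 3.9(b) gives an admissible surjection of degree $d$ with $-\chi(Q)=cd+\psi(\mathcal V)$. Hence $s\pi_K(w)\le c+\mu_K(\psi)$.

*The lower bound.* Take an admissible surjection $W\to Q$ of degree $d$, and the tight configuration provided by Proposition 3.9(a). Tightness on the circles gives $d\le d_I+d_{I^*}$. Let $\varepsilon$ be the smallest total excess among the $2k$ test trees. By Lemma 3.7(a) and (3.8),
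$$-\chi(Q)=nd+\sum_xn_xd_x+\tfrac12\sum_v\varepsilon(v)\ \ge\ cd+\sum_Ic_Id_I+k\varepsilon .$$

Write $\mu=\mu_K(\psi)$, so that $|\mu|\le\|c\|$. The arrangement $\mathcal V$ of Lemma 3.10 satisfies $\psi(\mathcal V)\ge\mu\dim V_E$, even if $V_E=0$. Therefore
$$\sum_Ic_Id_I-\mu d\ \ge\ -(\|c\|+|\mu|)\cdot10|E|\,\varepsilon\ \ge\ -k\varepsilon .$$
It follows that $-\chi(Q)\ge(c+\mu)d$. Hence $s\pi_K(w)=c+\mu_K(\psi)$. ∎

## Glossary of notation

| Symbol | Meaning |
|---|---|
| $s\pi$, $s\pi_K$ | the stable primitivity rank, and its $K$-analog (Definition 1.1) |
| $\psi$, $\mu_K(\psi)$ | a rank form and its value (Section 1) |
| $\Psi$, $\nu_K(\Psi)$ | a combination of matrix ranks and its normalized infimum (Section 2.1) |
| $\mathcal L_z$, $Q_z$ | the lines through a cell and the sum of their spaces (Definitions 3.1, 3.2) |
| $h$, $d_x$ | the rank function of a configuration, and the dimension on label $x$ (Definition 3.2) |
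| $A,B,C$, $x(v)$ | the classes of strands at a vertex, and the label of $C$ (Definition 3.6) |
| $\lambda_e$, $\varepsilon(v)$ | the connectivity function at an edge, and the excess of a vertex (before Lemma 3.7) |
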